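\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\podl}{\mathcal{O}_q(\mathbb{S}^2_c)}
\newcommand{\SLZ}{\mathcal{O}_q(\mathrm{SL}(2))}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Calculi of Arbitrary Dimension on the Quantum Sphere]{Podle\'s' Quantum Sphere: Invariant Left Ideals and Covariant Differential Calculi of Arbitrary Dimension}
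\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B32, 81R50}
\keywords{Quantum groups, Podle\'s' quantum sphere, differential calculus, roots of unity}

\begin{abstract}
The covariant first order differential calculi over Podle\'s' quantum sphere $\podl$ are classified without any assumption on their dimension. If $q$ is not a root of unity, the classification holds for every value of $c$. If $q$ is a root of unity, it holds for all but finitely many $c$. For the remaining values the lattice of calculi is shown to contain the subspace lattice of $\C^r$ for every $r$.
\end{abstract}

\maketitle

\section{Introduction}

The quantum spheres $\podl$, $c\in\C P^1$, of \cite{Po87} are the basic test case for the classification of covariant first order differential calculi (FODC) \cite{Wo} on quantum homogeneous spaces. The early results concern calculi of dimension two \cite{Po92,He} and three \cite{AS}. Heckenberger and Kolb \cite[Thm.~5.1]{HK} determined all finite dimensional covariant FODC, provided that $q$ is not a root of unity, that $c\neq0$, and that $c$ differs from the values $c(n)=-(q^n+q^{-n})^{-2}$, $n\in\N_0/2$. For $c=0$ see \cite{HK0} and the final remark of \cite{HK}. Finite dimensionality is a real restriction. Brzezi\'nski and \'O~Buachalla \cite{BO} have recently constructed holomorphic and antiholomorphic calculi for $c\neq0$, and the list of \cite{HK} contains no calculi of this kind.

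In this paper the finiteness assumption is dropped, and roots of unity as well as the values $0$ and $c(n)$ are admitted. Write $c=(-ab:(a+b)^2)$. Call $c$ \textit{exceptional} if $a=q^{2m}b$ for some $m\in\Z$, that is, if $c=c(|m|)$, and \textit{regular} otherwise. For $n\in\Z$ put
\begin{equation}\label{gn}
\begin{gathered}
\zeta_n=ab(q^{2n+1}+q^{-2n-1}),\qquad \zeta'_n=a^2q^{2n+1}+b^2q^{-2n-1},\\
g_n=(z-\zeta_n)(z-\zeta'_n)\in\C[z].
\end{gathered}
\end{equation}
The main result is Theorem \ref{main}. For regular $c$ and arbitrary $q$ it states that the covariant FODC other than the universal one correspond bijectively to the sequences $(p_n)_{n\in\Z}$ of monic polynomials with $p_0(\zeta_0)=0$ and
\begin{equation}\label{div}
p_{n+1}\mid p_n\mid g_np_{n+1}\quad(n\ge0),\qquad
p_n\mid p_{n+1}\mid g_np_n\quad(n<0).
\end{equation}
The dimension of the calculus is $\sum_n\deg p_n-1$. The irreducible calculi are parametrized by a complex line with one point doubled. The theorem of Heckenberger and Kolb is recovered by requiring $p_n=1$ for almost all $n$.

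If $c$ is exceptional and $q$ is not a root of unity, the polynomials are replaced by fractional ideals of $\C[z,t]/(t^2)$. In this case a calculus need not be determined by its left ideal, and the missing invariant is identified. This completes the classification whenever $q$ is not a root of unity. For a root of unity, finitely many values of $c$ remain. No classification is given for them, but Proposition \ref{wild} shows that any classification would have to include Grassmannians of every size.

The method is to describe the left ideals of $\podl$ which are invariant under a twisted primitive element $Y$, rather than the dual coalgebra. The spectrum of $Y$ is known from \cite{Ko,MS}, and the use of left ideals in the faithfully flat case is due to Hermisson \cite{He}. The raising and lowering elements of Lemma \ref{ladder} and their product formula were found, for real parameters, by De Commer and Dzokou Talla \cite{DD} in their study of quantum $SL(2,\mathbb R)$. They are used here as in the theory of generalized Weyl algebras \cite{Ba}. The passage to dual numbers at exceptional parameters is in the spirit of the singular Gelfand--Tsetlin modules of \cite{FGR}.

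Section \ref{sphere} contains the definition of $\podl$ and the required identities. Invariant left ideals are determined in Section \ref{regular} for regular and in Section \ref{exceptional} for exceptional parameters. Section \ref{bimodules} relates them to covariant bimodules. The classification and its consequences are given in Section \ref{calculi}.

The conventions for quantum groups are those of \cite{KS,HK}. Unless a restriction is stated, $q$ is any nonzero complex number. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$.

\section{The Quantum Sphere and its Twisted Primitive Element}\label{sphere}

Let $u^i_j$, $i,j=1,2$, be the generators of $\SLZ$. This algebra is a domain, and with respect to the usual basis of ordered monomials its structure maps are given by Laurent polynomials in $q$. Let $\A$ be the Hopf subalgebra spanned by the monomials of even length, and $\A_{\le d}$ the span of those of length at most $2d$. Unless stated otherwise, a \textit{comodule} is a right $\A$-comodule. A functional $X$ acts on comodules by $Xw=w_{(0)}X(w_{(1)})$, and on $\A$ also from the right by $x\triangleleft X=X(x_{(1)})x_{(2)}$.

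The functionals $E,F,K^{\pm1}$ have the coproducts
\[
\Delta E=E\ot K+1\ot E,\quad \Delta F=F\ot1+K^{-1}\ot F,\quad \Delta K=K\ot K.
\]
On the vector corepresentation $V=\C\xi_1\oplus\C\xi_2$ of $\SLZ$ they act by $E\xi_1=\xi_2$, $F\xi_2=\xi_1$, $E\xi_2=F\xi_1=0$, $K\xi_1=q^{-1}\xi_1$ and $K\xi_2=q\xi_2$.

Fix $(a,b)\in\C^2\setminus\{0\}$, put $s=a+b$, and let $\B\subset\A$ be the subalgebra generated by
\begin{equation}\label{gen}
\begin{aligned}
e&=u^1_1u^1_1+s\,u^1_1u^2_1+qab\,u^2_1u^2_1,\\
A&=-q^{-1}u^1_2u^1_1-q^{-1}s\,u^1_2u^2_1-ab\,u^2_2u^2_1,\\
f&=q^{-1}u^1_2u^1_2+q^{-1}s\,u^1_2u^2_2+ab\,u^2_2u^2_2.
\end{aligned}
\end{equation}
Put $H=(1+q^2)A-s$. Then $-f,-H,e$ are the generators $e_{-1},e_0,e_1$ of \cite[Sect.~2]{HK}, so $\B=\podl$ with $c=(-ab:s^2)$. (For $q^2=-1$ we take \eqref{gen} as the definition.) The span of $1,e,A,f$ is a right coideal, and
\begin{gather}
\begin{aligned}
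fe&=(A-a)(A-b),& eA&=q^2Ae,\\
ef&=(q^2A-a)(q^2A-b),& fA&=q^{-2}Af,
\end{aligned}\label{rel}\\
\begin{aligned}
Ee&=-H,& EA&=-f,& Ef&=0,\\
Fe&=0,& FA&=-q^{-1}e,& Ff&=-q^{-1}H.
\end{aligned}\label{act}
\end{gather}
The elements $e,A,f$ have the weights $-2,0,2$, and $\vep$ takes the values $1,0,ab$ on them. Put $\B^+=\B\cap\ker\vep$.

Every nonscalar element of the domain $\A$ is transcendental over $\C$. Comparing weights, one sees that the monomials $e^iA^k$ and $f^{i+1}A^k$, $i,k\in\N_0$, form a basis of $\B$. Thus \eqref{rel} are defining relations, and the span $\B_{\le d}$ of all products of at most $d$ generators has dimension $(d+1)^2$. Rescaling $(a,b)$ or interchanging $a$ and $b$ does not change the comodule algebra $\B$ up to isomorphism.

Define
\[
Y_y=(1-q^2)K^{-1}E+(q-q^{-1})abF+yK^{-1},\qquad Y=Y_s.
\]
Then
\begin{equation}\label{cop}
\Delta Y=Y_0\ot1+K^{-1}\ot Y.
\end{equation}
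Hence $W\ot Z$ is a $\C[Y]$-module for every comodule $W$ and every $\C[Y]$-module $Z$. If $v\in Z$ and $Yv=yv$, then $Y(w\ot v)=Y_yw\ot v$. The relation $\vep(Yw)=s\vep(w)$ holds for the generators of $\B$ and hence, by \eqref{cop}, for all $w\in\B$. Finally put
\[
T(\alpha)=f+\alpha H+\alpha^2e,\qquad C_y=qf+qyA+q^{-1}ab\,e,\qquad C=C_s.
\]
Note that $\vep(C)=\zeta_0$.

\begin{lemma}\label{ladder}
Let $D$ be a commutative $\C$-algebra, let $\alpha,\beta\in D$ satisfy $\alpha\beta=ab$, and put $y=\alpha+\beta$. The following statements hold in $\B\ot D$.
\begin{enumerate}
\item $Y_yC_y=yC_y$ and $Y_yT(\alpha)=(q^2\alpha+q^{-2}\beta)T(\alpha)$.
\item $q^2T(q^{-2}\beta)T(\alpha)=(C_y-qb\alpha-q^{-1}a\beta)(C_y-qa\alpha-q^{-1}b\beta)$.
\item $wC=C_0w+qA\,(Yw)$ for all $w$. In particular $wC=C_yw$ if $Yw=yw$.
\item The coefficients of $f,A,e$ in $T(\alpha),T(\beta),q^{-1}C_y$ form a matrix with determinant $(\beta-\alpha)(\beta-q^2\alpha)(q^{-2}\alpha-\beta)$.
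\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{act} one has $Y_y1=y$ and
\begin{gather*}
Y_ye=(q^2-1)H+q^2ye,\qquad Y_yf=(q^{-2}-1)abH+q^{-2}yf,\\
Y_yA=(1-q^{-2})(f-ab\,e)+yA.
\end{gather*}
This gives (1). By \eqref{rel} both sides of (2) are equal to
\begin{align*}
&q^2f^2+\big((1+q^2)yA-s(q^2\alpha+\beta)\big)f+\big(q^2y^2+(1+q^4)ab\big)A^2\\
&-s\big(q^2\alpha^2+\beta^2+2(1+q^2)ab\big)A+ab(q^2\alpha^2+q^{-2}\beta^2+s^2)\\
&+ab\big((1+q^2)yA-s(\alpha+q^{-2}\beta)\big)e+q^{-2}a^2b^2e^2.
\end{align*}
For $x\in\{e,A,f\}$ the same formulas give $A\,(K^{-1}x)=xA$ and $C_0x+qA\,(Y_0x)=xC_0$. By \eqref{cop} the right hand side of (3) is therefore left $\B$-linear in $w$. As it equals $C$ for $w=1$, this proves (3). For (4), subtract the first row from the other two. They become $(\beta-\alpha)(0,1+q^2,y)$ and $(\beta-q^2\alpha)(0,1,q^{-2}\alpha)$.
\end{proof}

From now on $\B$ is regarded as a $\C[z]$-module, where $z$ acts by right multiplication with $C$. This module is torsion free. The action commutes with $Y$ because $YC=sC$.

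Write $\ev=\id\ot\vep:W'\ot\A\to W'$. For any linear map $\varphi:W\to W'$ between comodules there is a unique comodule map $\hat\varphi:W\to W'\ot\A$ with $\ev\circ\hat\varphi=\varphi$, where the target carries the tensor product coaction. It is given by
\begin{equation}\label{hat}
\hat\varphi(w)=\varphi(w_{(0)})_{(0)}\ot S\big(\varphi(w_{(0)})_{(1)}\big)w_{(1)}.
\end{equation}
Put $a_n=q^{2n}a$, $b_n=q^{-2n}b$ and $y_n=a_n+b_n$. If $q$ is not a root of unity, every comodule is a direct sum of the simple comodules $V(2l)$ of dimension $2l+1$, $l\in\N_0$. The first two parts of the next lemma are essentially contained in \cite{Ko,MS}.

\begin{lemma}\label{spec}
Assume that $q$ is not a root of unity.
\begin{enumerate}
\item Counted with algebraic multiplicity, the eigenvalues of $Y$ on $V(2l)$ are the $y_n$, $|n|\le l$. All eigenspaces are one-dimensional.
\item $\B=\{x\in\A\mid x\triangleleft Y=sx\}$ and $\B\cap\A_{\le d}=\B_{\le d}$.
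\item The map $\ev:W\ot\B\to W$ is $Y$-linear. If $\varphi:W\to W'$ is $Y$-linear, then $\hat\varphi(W)\subset W'\ot\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha\beta=ab$, then
\begin{equation}\label{vec}
Y_{\alpha+\beta}(\xi_2-\alpha\xi_1)=(q\alpha+q^{-1}\beta)(\xi_2-\alpha\xi_1).
\end{equation}
Give $1\in V^{\ot0}$ the label $(a,b)$. If $w\in V^{\ot k}$ has the label $(\alpha,\beta)$, give $(\xi_2-\alpha\xi_1)\ot w$ and $(\xi_2-\beta\xi_1)\ot w$ the labels $(q\alpha,q^{-1}\beta)$ and $(q^{-1}\alpha,q\beta)$. For regular $c$ one always has $\alpha\ne\beta$, so this produces a basis of $V^{\ot2d}$. By \eqref{vec} a vector with label $(a_n,b_n)$ is an eigenvector of $Y$ with eigenvalue $y_n$. The number of such basis vectors is the multiplicity of the weight $2n$. Induction on $l$ now gives the characteristic polynomial of $Y$ on $V(2l)$ for regular $c$, and by continuity for all $c$. In a weight basis $Y$ is tridiagonal and the entries coming from $K^{-1}E$ are nonzero. This proves (1).

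The relation $\vep(Yw)=s\vep(w)$ gives $w\triangleleft Y=sw$ for $w\in\B$. By (1) and the Peter--Weyl decomposition, the solutions of this equation in $\A_{\le d}$ form a space of dimension at most $\sum_{l\le d}(2l+1)=\dim\B_{\le d}$. This proves (2).

The first claim of (3) follows from \eqref{cop}. Pairing the second leg of $\hat\varphi(w)$ with $u\in U_q(\mathfrak{sl}_2)$ gives $S(u_{(1)})\varphi(u_{(2)}w)$. If $\varphi$ is $Y$-linear, then by \eqref{cop} replacing $u$ by $Yu$ multiplies this expression by $S(Y_{(1)})Y_{(2)}=s$. Now apply (2).
\end{proof}

\section{Invariant Left Ideals for Regular Parameters}\label{regular}

In this section $c$ is regular and $q$ is arbitrary. At a root of unity the eigenspaces of $Y$ have to be refined to a $\Z$-grading. This grading is the counterpart of the group-like elements of \cite[Sect.~6]{BM}.

\begin{lemma}\label{grading}
Every comodule $W$ carries a grading $W=\bigoplus_{n\in\Z}W_n$, preserved by comodule maps, with the following properties.
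\begin{enumerate}
\item The map $\ev:W\ot\B\to W$ is graded. If $\varphi:W\to W'$ is graded, then $\hat\varphi(W)\subset W'\ot\B$.
\item One has $1\in\B_0$. If $w\in\B_n$, then
\[
T(a_n)w\in\B_{n+1},\qquad T(b_n)w\in\B_{n-1},\qquad C_{y_n}w=wC\in\B_n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $q$ is not a root of unity. Then $y_n-y_k=(q^{2n}-q^{2k})(a-q^{-2n-2k}b)\ne0$ for $n\ne k$. Let $W_n$ be the $y_n$-eigenspace of $Y$. The claims follow from Lemmas \ref{ladder} and \ref{spec}.

In this case the projection onto $W_n$ is the action of a functional $\pi_n\in\A^*$. The $\pi_n$ are orthogonal idempotents with sum $\vep$, and $\pi_n(\A_{\le d})=0$ for $|n|>d$. Property (1) is equivalent to
\begin{equation}\label{pi}
\pi_n(xw)=\pi_n(x)\vep(w),\qquad S\big(x_{(1)}\pi_n(x_{(2)})\big)\,(x'\triangleleft\pi_n)\in\B
\end{equation}
for all $x,x'\in\A$, $w\in\B$ and $n\in\Z$. Indeed, the first relation says that $\ev$ is graded. The second follows by applying (1) to the graded map $x'\mapsto\pi_n(x')\,x_{(1)}\pi_n(x_{(2)})$. Conversely, it gives $\hat\varphi(W)\subset W'\ot\B$ when $\varphi=\sum_n\pi_n\varphi\pi_n$ is inserted in \eqref{hat}.

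Now let $(q,a,b)$ vary. The value of $\pi_n$ on a monomial of length $2d$ is a matrix entry of the projection of $V^{\ot2d}$ onto the span of the basis vectors with label $(a_n,b_n)$, constructed in the proof of Lemma \ref{spec}. It is thus a rational function whose denominator is a product of factors $q$ and $a-q^{2k}b$. Hence $\pi_n$ is defined on the ordered monomials at every regular point.

Every regular point is a limit of regular points at which $q$ is not a root of unity. The relations between the $\pi_n$, the first relation of \eqref{pi} and property (2) can be written as equations on monomials, so they pass to the limit. For $x,x'\in\A_{\le d}$ the second expression in \eqref{pi} lies in $\B_{\le2d}$ at the approximating points, by Lemma \ref{spec}(2). The monomial basis of $\B_{\le 2d}$ stays linearly independent in the limit, so this relation persists too.
\end{proof}

Define nonzero elements $w_n\in\B_n$ by $w_0=1$, $w_{n+1}=T(a_n)w_n$ for $n\ge0$, and $w_{n-1}=T(b_n)w_n$ for $n\le0$.

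\begin{proposition}\label{regideals}
The nonzero graded left ideals of $\B$ correspond bijectively to the sequences $(p_n)_{n\in\Z}$ of monic polynomials satisfying \eqref{div}, by
\[
\cL=\bigoplus_{n\in\Z}w_n\,p_n\C[z].
\]
The codimension of $\cL$ is $\sum_n\deg p_n$, and $\cL\subset\B^+$ if and only if $p_0(\zeta_0)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{ladder}(4) the elements $1,C_{y_n},T(a_n),T(b_n)$ form a basis of $\B_{\le1}$ for each $n$. A graded subspace $\cL$ is therefore a left ideal if and only if each $\cL_n$ is a $\C[z]$-submodule with $T(a_n)\cL_n\subset\cL_{n+1}$ and $T(b_n)\cL_n\subset\cL_{n-1}$. Lemma \ref{ladder}(2), applied with $(\alpha,\beta)=(a_n,b_n)$ and $(b_{n+1},a_{n+1})$, gives
\[
q^2T(b_{n+1})w_{n+1}=w_ng_n\quad(n\ge0),\qquad q^2T(a_n)w_n=w_{n+1}g_n\quad(n<0).
\]
Hence $\bigoplus_nw_n\C[z]$ is a left ideal containing $1$, and so $\B_n$ is free over $\C[z]$ with basis $w_n$. Writing $\cL_n=w_np_n\C[z]$, the above conditions become \eqref{div}. They force all $p_n$ to vanish if one does. Finally, $\vep(\B_n)=0$ for $n\ne0$ by Lemma \ref{grading}(1), and $\vep(C)=\zeta_0$.
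\end{proof}

\section{Invariant Left Ideals for Exceptional Parameters}\label{exceptional}

In this section $q$ is not a root of unity and $c=c(m)$ with $m\in\N_0$. Choose $a=q^m$ and $b=q^{-m}$. Write $\br{j}=q^j+q^{-j}$, so that $s=\br m$, $\zeta_0=\br1$ and $y_n=\br{m+2n}$. Put
\[
\J=\{j\in\N\mid j\equiv m\bmod2\},
\]
and let $W^j$ denote the generalized $\br j$-eigenspace of $Y$ in $W$. By Lemma \ref{spec}(1) every comodule is a direct sum of Jordan blocks for $Y$, and exactly the following blocks occur in comodules:
\begin{itemize}
\item blocks of size two with eigenvalue $\br j$, $j\in\J$;
\item blocks of size one with eigenvalue $\br j$, $j\in\J$, if $m>0$;
\item blocks of size one with eigenvalue $\br0$, if $m$ is even.
\end{itemize}

Let $D=\C[t]/(t^2)$, $R=D[z]$ and $Q=D\ot\C(z)$. Define
\begin{gather*}
\alpha_k=q^k(1+t),\qquad \ell_k=z-\alpha_k-\alpha_k^{-1}=z-\br k-(q^k-q^{-k})t,\\
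G_1=\ell_{-m},\qquad G_j=\ell_{j-1-m}\,\ell_{j-1+m}\quad(j\ge2).
\end{gather*}
These elements are invertible in $Q$. For $j\in\J\cup\{0\}$ put
\[
h_j=\prod_{i\in\J,\ i\le\min(j,m)}G_i|_{t=0},\qquad M_j=R+\C[z]\,t/h_j\subset Q.
\]
Further, let $M^+=R+\C[z](z-\zeta_0)t/h_m$ if $m>0$, and $M^+=(z-\zeta_0)R$ if $m=0$.

A \textit{chain} is a family of $R$-submodules $I_j\subset M_j$, $j\in\J\cup\{0\}$, such that
\begin{equation}\label{chain}
I_0=pR\ \text{ for some }p\in\C[z],\qquad G_jI_j\subset I_{\max(j-2,0)}\subset I_j\quad(j\in\J).
\end{equation}
For example, $(M_j)$ is a chain.

In the following constructions $j\geq 0$ and $j\equiv m\bmod 2$. For a $Y$-invariant $\C[z]$-submodule $\cL\subset\B$ consider the $R$-module
\[
\cL(j)=\{w\in\cL\ot D\mid Yw=(\alpha_j+\alpha_j^{-1})w\}.
\]
One has $\cL(0)=\cL^0\ot D$. For $j>0$ put $\partial=(Y-\br j)/(q^j-q^{-j})$ on $\B^j$. Then $w\mapsto\partial w+wt$ is an isomorphism $\cL^j\to\cL(j)$ under which $\partial$ corresponds to multiplication by $t$.

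Define nonzero eigenvectors $\omega_j\in\B^j$ by $\omega_m=1$ and
\[
\omega_{j+2}=T(q^j)\omega_j\quad(j\ge m),\qquad \omega_{j-2}=q^2T(q^{-j})\omega_j\quad(2\le j\le m).
\]
For odd $m$ the element $P=q^2A+q^{-1}e$ is needed as well. With $y=\br1$, the relations \eqref{rel} and the formulas in the proof of Lemma \ref{ladder} give
\begin{equation}\label{P}
Y_yP=yP+(q-q^{-1})(C_y-s),\qquad P^2+q^2A(C_y-s)=PC_y-1.
\end{equation}
In particular $P\omega_1\in\B^1$ and $\partial(P\omega_1)=\omega_1(z-s)$. Define $v_j\in\B(j)$ by
\[
v_0=\omega_0,\qquad v_1=\omega_1(z-s)+(P-q^{-m})\omega_1t,\qquad v_{j+2}=T(\alpha_j)v_j,
\]
where the recursion starts with $v_0$ or $v_1$ according to the parity of $m$. Lemma \ref{ladder}(2),(3) yields
\begin{equation}\label{vj}
q^2T(\alpha_j^{-1})v_j=v_{j-2}G_j\quad(j\ge2),\qquad v_jt=\omega_jh_jt,
\end{equation}
the second formula by induction on $j$. As $v_jt\ne0$, multiplication by $v_j$ embeds $Q$ in $\B(j)\ot_{\C[z]}\C(z)$. By \eqref{vj} one has $v_jM_j\subset\B(j)$.

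\begin{proposition}\label{excideals}
The $Y$-invariant left ideals $\cL$ of $\B$ correspond bijectively to chains, by $\cL(j)=v_jI_j$ for $j\ge0$, $j\equiv m\bmod 2$. One has $\cL\subset\B^+$ if and only if $I_m\subset M^+$.
\end{proposition}

\begin{proof}
By Lemma \ref{ladder}(3) a $Y$-invariant left ideal is a $\C[z]$-submodule. A $Y$-invariant $\C[z]$-submodule $\cL$ is a left ideal if and only if $\B_{\le1}\cL(j)\subset\cL\ot D$ for all $j$. Put $y=\alpha_j+\alpha_j^{-1}$. The elements $1$ and $C_y$ preserve $\cL(j)$. They are completed to a $D$-basis of $\B_{\le1}\ot D$ by
\[
T(\alpha_j),\ T(\alpha_j^{-1})\quad(j\ge2),\qquad T(\alpha_1),\ P+q^2At\quad(j=1),
\]
and for $j=0$ by the two coefficients of $T(\alpha_0)=T(1)+T'(1)t$. For $j\ge2$ this is Lemma \ref{ladder}(4). For $j=0$ it follows on dividing that determinant by $\beta-\alpha$. For $j=1$ it follows because $T(q)-q^{-1}C_{\br1}$ equals $(q^2-q^{-2})(qA+e)$ up to a constant, and $qA+e$ is not proportional to $P$.

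Thus $\cL$ is a left ideal if and only if
\begin{equation}\label{updown}
T(\alpha_{j-2})\cL(j-2)\subset\cL(j),\qquad T(\alpha_j^{-1})\cL(j)\subset\cL(j-2)\qquad(j\ge2)
\end{equation}
and, for odd $m$, $\kappa(\cL^1)\subset\cL$. Here $\kappa:\B^1\to\B$ is the $\C[z]$-linear map $\kappa(w)=Pw+q^2A\,\partial w$, which satisfies
\[
(P+q^2At)(\partial w+wt)=\kappa(\partial w)+\kappa(w)t.
\]

Consider first those $\cL$ for which $\cL(j)=v_jI_j$ with $I_j\subset M_j$. By \eqref{vj}, condition \eqref{updown} is equivalent to the inclusions in \eqref{chain} for $j\ge2$. If $m$ is even, the equality $\cL(0)=\cL^0\ot D$ means that $I_0=pR$ for a polynomial $p$. So the left ideals of this form correspond to chains.

Let $m$ be odd. The submodule of $\B^1$ which corresponds to $v_1M_1$ has the $\C[z]$-basis $\omega_1$, $P\omega_1=\kappa(\omega_1)$. By \eqref{P} it is preserved by $\kappa$, and $\kappa^2-z\kappa+1=0$ on it. It can therefore be identified with $\C[\kappa^{\pm1}]$, where $\omega_1=1$, $z=\kappa+\kappa^{-1}$ and
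\[
\partial\psi=(z-s)\,\frac{\psi(\kappa)-\psi(\kappa^{-1})}{\kappa-\kappa^{-1}}.
\]
We have to find the ideals of $\C[\kappa^{\pm1}]$ preserved by $\partial$. Write a generator of a nonzero ideal as $r\psi$, where $r\in\C[z]$ and $\psi=\psi_0+\psi_1\kappa$ with coprime $\psi_0,\psi_1\in\C[z]$. By the twisted Leibniz rule, the ideal is preserved by $\partial$ if and only if $\psi$ divides $\partial\psi=(z-s)\psi_1$. Since $\psi$ and $\psi_1$ are coprime, this means that $\psi$ divides $z-s=\kappa^{-1}(\kappa-q^{-m})(\kappa-q^m)$. Up to a unit, $\psi$ is then one of $1$, $\kappa-q^{-m}$, $\kappa-q^m$.

The elements $\kappa-q^{-m}$ and $1$ correspond to $1$ and $t/(z-s)$ in $M_1$. Hence the three cases give
\[
I_1=rM_1,\qquad I_1=rR,\qquad I_1=r(z-s)G_1^{-1}R.
\]
On the other hand $R/G_1R\cong D$. So for $p\neq0$ the only $R$-modules between $pR$ and $pG_1^{-1}R$ are $pR$, $pM_1$ and $pG_1^{-1}R$, and the last one lies in $M_1$ if and only if $z-s$ divides $p$. Thus $\kappa(\cL^1)\subset\cL$ holds if and only if there is an $I_0=pR$ with $G_1I_1\subset I_0\subset I_1$. This $I_0$ is unique, because $p\C[z]=I_1\cap\C(z)$ in each case. So again the left ideals of the form considered correspond to chains.

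The chain $(M_j)$ now yields a left ideal. It contains $\omega_m=1$ by \eqref{vj}. Therefore $\B(j)=v_jM_j$, and every $\cL$ is of the form considered.

The counit vanishes on $\B^j$ for $j\ne m$. For $m=0$ the last claim follows from $v_0=1$ and $\vep(C)=\zeta_0$. For $m\ge2$ one has $\vep(v_m)=0$ because $\vep(v_{m-2})=0$. For $m=1$ one has $\vep(v_1)=0$ because $s=\zeta_0$ and $\vep(P)=q^{-1}$. As $v_mt/h_m=t$, the kernel of $\vep$ on $\B(m)$ is $v_mM^+$.
\end{proof}

\section{Covariant Subbimodules of $\B\ot\B$}\label{bimodules}

Regard $\B\ot\B$ as a $\B$-bimodule under the outer actions. A subbimodule $\cN$ is called \textit{covariant} if it is a subcomodule. Its image $\cL=\ev(\cN)$ is a left ideal of $\B$. A linear map between comodules will be called \textit{compatible} if it is graded, in the setting of Section \ref{regular}, or $Y$-linear, in the setting of Section \ref{exceptional}. The following lemma takes the place of faithful flatness.

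\begin{lemma}\label{lift}
Let $\cN_1,\cN_2\subset\B\ot\B$ be covariant subbimodules. If there is a compatible map $\varphi:\cN_1\to\cN_2$ with $\ev\circ\varphi=\ev|_{\cN_1}$, then $\cN_1\subset\cN_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{grading}(1) or Lemma \ref{spec}(3), $\hat\varphi$ takes values in $\cN_2\ot\B$. Composing it with the right action gives a comodule map $\cN_1\to\cN_2\subset\B\ot\B$ whose composite with $\ev$ is $\ev|_{\cN_1}$. By the uniqueness statement preceding \eqref{hat}, this map is the inclusion of $\cN_1$ in $\B\ot\B$.
\end{proof}

\begin{proposition}\label{regbim}
If $c$ is regular, then $\cN\mapsto\ev(\cN)$ is an isomorphism from the lattice of covariant subbimodules of $\B\ot\B$ onto the lattice of graded left ideals of $\B$.
\end{proposition}

\begin{proof}
Graded surjections split. Hence $\ev(\cN_1)\subset\ev(\cN_2)$ implies $\cN_1\subset\cN_2$ by Lemma \ref{lift}. Given a graded left ideal $\cL$, let $\cN$ be the largest subcomodule contained in the subbimodule $\ev^{-1}(\cL)$. As $\B\cN\B$ is again such a subcomodule, $\cN$ is a subbimodule. If $\varphi:\B\to\B$ is a graded projection onto $\cL$, then $\hat\varphi(\B)\subset\cN$. Thus $\ev(\cN)=\cL$.
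\end{proof}

Now return to the setting of Section \ref{exceptional}. A \textit{marked chain} is a chain $(I_j)$ together with $\C[z]$-submodules $I'_j\subset Q$, $j\in\J$, such that
\begin{equation}\label{mark}
tI_j\subset I'_j\subset I_j\cap tQ,\qquad G_{j+2}I'_{j+2}\subset I'_j\subset I'_{j+2},
\end{equation}
and such that $I'_j=tI_j$ if $m=0$. For a covariant subbimodule $\cN$ let $(I_j)$ be the chain of $\cL=\ev(\cN)$, and define $I'_j$ by
\[
\cK^j=\ev\big(\cN\cap\ker(Y-\br j)\big),\qquad \cK^jt=v_jI'_j\qquad(j\in\J).
\]

\begin{proposition}\label{excbim}
If $q$ is not a root of unity and $c$ is exceptional, then $\cN\mapsto(I_j,I'_j)$ is a bijection between covariant subbimodules of $\B\ot\B$ and marked chains.
\end{proposition}

\begin{proof}
Since Jordan blocks have size at most two,
\[
\partial\cL^j\subset\cK^j\subset\cL\cap\ker(Y-\br j).
\]
For $m=0$ the first inclusion is an equality, as there are no blocks of size one with $j\in\J$. If $\nu\in\cN$ is an eigenvector with eigenvalue $\br j$, then $C_{\br j}\nu$ and $T(q^{\pm j})\nu$ are eigenvectors in $\cN$ with eigenvalues $\br j$ and $\br{j\pm2}$. Applying $\ev$ shows that $\cK^j$ is a $\C[z]$-module and that
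\begin{equation}\label{Kj}
T(q^j)\cK^j\subset\cK^{j+2},\qquad T(q^{-j-2})\cK^{j+2}\subset\cK^j.
\end{equation}
By \eqref{vj} these properties are equivalent to \eqref{mark}. So $(I_j,I'_j)$ is a marked chain.

Suppose that $\cN_1$ and $\cN_2$ have the same marked chain. Decompose $\cN_1$ into Jordan blocks. For a generator $\nu\in\cN_1^j$ of each block choose $\nu'\in\cN_2^j$ with $\ev(\nu')=\ev(\nu)$. If the block has size one, $\nu'$ can be chosen in $\ker(Y-\br j)$. This is automatic for $j=0$, and for $j\in\J$ it follows from the equality of the spaces $\cK^j$. Then $\nu\mapsto\nu'$ extends to a $Y$-linear map, and Lemma \ref{lift} gives $\cN_1\subset\cN_2$. By symmetry $\cN_1=\cN_2$.

Now let a marked chain be given, with associated spaces $\cL$ and $\cK^j$. Call a $Y$-linear map $\varphi:W\to\cL\subset\B$ on a finite dimensional comodule \textit{admissible} if it maps $\ker(Y-\br j)$ into $\cK^j$ for all $j\in\J$. Let $\cN\subset\B\ot\B$ be the sum of the images $\hat\varphi(W)$ of all admissible maps. Since direct sums of admissible maps are admissible, $\cN$ is the union of these images.

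Surjections of comodules split, so every eigenvector in $\hat\varphi(W)$ is the image of an eigenvector in $W$. Hence $\ev$ maps $\cN$ into $\cL$ and $\cN\cap\ker(Y-\br j)$ into $\cK^j$. Both maps are onto. This is seen by using admissible maps supported on a single block from the list in Section \ref{exceptional}.

It remains to show that $\cN$ is a subbimodule. For admissible $\varphi$ consider the $Y$-linear maps
\begin{align*}
\varphi_r&:W\ot\B_{\le1}\to\cL,& w\ot x&\mapsto\varphi(w)\vep(x),\\
\varphi_l&:\B_{\le1}\ot W\to\cL,& x\ot w&\mapsto x\varphi(w).
\end{align*}
One has $\hat\varphi_r(w\ot x)=\hat\varphi(w)x$ and $\hat\varphi_l(x\ot w)=x\hat\varphi(w)$. So it suffices to show that both maps are admissible. This is clear for $\varphi_r=\varphi\circ\ev$. For $\varphi_l$ it can be checked on $\B_{\le1}\ot Z$, where $Z\subset W$ is a Jordan block with eigenvalue $y=\br j$.

If $Z$ has size one, then $Y$ acts as $Y_y$ on $\B_{\le1}\cong\C\oplus V(2)$. By Lemma \ref{spec}(1), applied to $(q^j,q^{-j})$ in place of $(a,b)$, the $y$-eigenspace is spanned by $1$ and $C_y$, and every other eigenspace by $T(q^j)$ or $T(q^{-j})$. For $j\in\J$ the claim follows from \eqref{Kj}. For $j=0$ it follows from $tI_0\subset tI_2\subset I'_2$.

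Let $Z$ have size two. Fix $i\in\J$ and a surjection $Z_2\to Z_1$ between the blocks of size two and one with eigenvalue $\br i$. On $\C[Y]$-modules the functor $\B_{\le1}\ot-$ has the right adjoint $U\ot-$, where $U$ is a dual comodule of $\B_{\le1}$. The module $U\ot Z_2$ is a direct summand of a comodule, so its blocks have size at most two. Hence every $Y$-linear map $Z\to U\ot Z_1$ lifts to $U\ot Z_2$. Equivalently, every $Y$-linear map $\B_{\le1}\ot Z\to Z_1$ lifts to $Z_2$. It follows that $Z_1$ is not a direct summand of $\B_{\le1}\ot Z$. Each $\br i$-eigenvector of this module therefore lies in the image of $Y-\br i$, and $\varphi_l$ maps it into $\partial\cL^i\subset\cK^i$.
\end{proof}

\section{Classification of Differential Calculi over $\podl$}\label{calculi}

An FODC over $\B$ consists of a bimodule $\Gamma$ and a derivation $\dif:\B\to\Gamma$ whose image generates $\Gamma$. It is \textit{covariant} if $\Gamma$ has a right $\SLZ$-coaction for which $\dif$ and both actions are comodule maps. Calculi are identified if there is a bimodule isomorphism between them which intertwines the derivations. Following \cite{He}, the \textit{dimension} of $\Gamma$ is $\dim\Gamma=\dim_\C\Gamma/\Gamma\B^+$. A nonzero covariant FODC is \textit{irreducible} if it has no proper nonzero covariant quotient.

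The universal calculus is the kernel $\Omega$ of the multiplication $\B\ot\B\to\B$, with $\dif x=x\ot1-1\ot x$. Every covariant FODC equals $\Omega/\cN$ for a unique covariant subbimodule $\cN\subset\Omega$. A subcomodule of $\B$ on which $\vep$ vanishes is zero. Hence a covariant subbimodule $\cN\subset\B\ot\B$ lies in $\Omega$ if and only if $\cL=\ev(\cN)$ lies in $\B^+$. Moreover, $x\ot x'\mapsto\dif x\,x'$ is an isomorphism $\B^+\ot\B\to\Omega$ of right modules, so $\ev$ induces an isomorphism $\Gamma/\Gamma\B^+\cong\B^+/\cL$. Propositions \ref{regideals}, \ref{excideals}, \ref{regbim} and \ref{excbim} thus prove the main result.

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $q\in\C\setminus\{0\}$ be arbitrary and let $c$ be regular. The non-universal covariant FODC over $\podl$ correspond bijectively to the sequences $(p_n)_{n\in\Z}$ of monic polynomials which satisfy \eqref{div} and $p_0(\zeta_0)=0$. One has
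\[
\dim\Gamma=\sum_{n\in\Z}\deg p_n-1.
\]
The calculus of $(p'_n)$ is a quotient of the calculus of $(p_n)$ if and only if $p'_n\mid p_n$ for all $n$.
\item Let $q$ not be a root of unity and let $c=c(m)$, $m\in\N_0$. The non-universal covariant FODC over $\podl$ correspond bijectively to the marked chains \eqref{chain}, \eqref{mark} with $I_0=pR\ne0$ and $I_m\subset M^+$. One has
\[
\dim\Gamma=\sum_{j\in\J}\dim_\C M_j/I_j-1+\begin{cases}\deg p&\text{if $m$ is even,}\\0&\text{if $m$ is odd.}\end{cases}
\]
\end{enumerate}
\end{theorem}

The conditions in (1) can be solved one root at a time. For regular $c$,
\begin{equation}\label{disj}
\zeta'_n-\zeta_k=(q^{2n+1}a-q^{2k+1}b)(a-q^{-2n-2k-2}b)\ne0.
\end{equation}
In particular $g_n$ has simple roots. Let $k_n(\zeta)$ be the multiplicity of $\zeta\in\C$ as a root of $p_n$. Then \eqref{div} says that, as $n$ moves away from $0$, the number $k_n(\zeta)$ stays constant, except that it may drop by one between $n$ and $n+1$ if $g_n(\zeta)=0$. Sums and intersections of subbimodules correspond to minima and maxima of these functions. The zero calculus has $k_0(\zeta_0)=1$ and all other multiplicities zero.

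\begin{cor}\label{irr}
Let $c$ be regular. There is one irreducible covariant FODC $\Gamma_\zeta$ for each $\zeta\in\C\setminus\{\zeta_0\}$, and there are exactly two further ones, $\Gamma_+$ and $\Gamma_-$. Their dimensions are
\begin{align*}
\dim\Gamma_\zeta&=\inf\{n\ge0\mid g_n(\zeta)=0\}-\sup\{n<0\mid g_n(\zeta)=0\},\\
\dim\Gamma_\pm&=\begin{cases}1&\text{if $c=0$ or $q^2=1$,}\\N-1&\text{if $c\ne0$ and $q^2$ has finite order $N\ge2$,}\\\infty&\text{otherwise.}\end{cases}
\end{align*}
\end{cor}

\begin{proof}
By minimality, the multiplicities of an irreducible calculus differ from those of the zero calculus at a single point $\zeta$. Let $\zeta\ne\zeta_0$, and let $n_+$ and $n_-$ be the infimum and the supremum in the statement. The smallest nonzero solution $k_n(\zeta)$ is the indicator function of $n_-<n\le n_+$.

Every solution at $\zeta_0$ other than that of the zero calculus has $k_1\ge1$ or $k_{-1}\ge1$. Put $d=\inf\{n\ge1\mid\zeta_n=\zeta_0\}$. By \eqref{disj} and $\zeta_n=\zeta_{-n-1}$, the minimal such solutions are the indicator functions of $0\le\pm n\le d$. They have dimension $d$, which is read off from \eqref{gn}.
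\end{proof}

The fibres $\Gamma_\pm/\Gamma_\pm\B^+$ lie in positive and in negative degrees, respectively. These two calculi thus play the role of holomorphic and antiholomorphic forms; compare the construction in \cite{BO}.

\begin{cor}
Let $q$ not be a root of unity and let $c\ne0$ be regular. Every finite dimensional covariant FODC is a direct sum of distinct finite dimensional calculi $\Gamma_\zeta$. These are
\begin{enumerate}
\item the $\Gamma_{\zeta_n}$, $n\ge1$, of dimension $2n+1$;
\item if $b=\pm q^ka$ with $k\in\Z$, the $\Gamma_{\zeta'_n}$, $n\ge\max(0,k)$, of dimension $2n+1-k$.
\end{enumerate}
\end{cor}

\begin{proof}
For $n\ne n'$ one has $\zeta_n=\zeta_{n'}$ if and only if $n+n'+1=0$, and $\zeta'_n=\zeta'_{n'}$ if and only if $b^2=q^{2(n+n'+1)}a^2$. By \eqref{disj}, each $\zeta$ is therefore a root of at most two of the $g_n$. A nonzero function $n\mapsto k_n(\zeta)$ of finite support must drop on both sides of $0$. So it drops exactly once on each side and is the smallest nonzero solution. This gives the list. It also shows that $\cN$ is a finite intersection of the subbimodules $\cN_\zeta$ which define the $\Gamma_\zeta$. The multiplicities show that $\cN_\zeta+\bigcap_{\zeta'\ne\zeta}\cN_{\zeta'}=\Omega$, whence $\Omega/\cN=\bigoplus\Gamma_\zeta$.
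\end{proof}

The minus sign in (2) corresponds to $c=\infty$ and $c=(q^{k/2}-q^{-k/2})^{-2}$, so the corollary contains \cite[Thm.~5.1]{HK}. At a root of unity and regular $c$ the picture is different, because $g_n$ is periodic in $n$. There are then only finitely many irreducible calculi of finite dimension, but $k_0(\zeta)$ is unbounded among the finite dimensional calculi. Hence complete reducibility fails.

\begin{remark}
The conditions in Theorem \ref{main}(2) are local in $z$ as well. Away from the points $\zeta=\br k$, $k$ odd, all $G_j$ and $h_j$ are units, so that locally $I_j=pR$ and $I'_j=tI_j$. At each of these points exactly two of the factors $\ell$ occurring in the $G_j$ are nonunits. Thus $I_j$ grows in at most two steps, each from a module $I$ to a module between $I$ and $\ell^{-1}I$.

Let $\mathfrak m=(z-\zeta,t)$. If $I$ is locally principal, there are three choices, and the middle one is locally isomorphic to $\mathfrak m$. If $I\cong\mathfrak m$, the choices are the subspaces of $\mathfrak m/\ell\mathfrak m=\mathfrak m/\mathfrak m^2\cong\C^2$. For a given order of $p$ at $\zeta$ there are therefore finitely many local chains apart from at most one projective line, and each has finitely many markings. For $m>0$ the markings cannot be omitted: the chain $I_j=(z-\zeta_0)M_j$ has the two different markings $tI_j$ and $I_j\cap tQ$.
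\end{remark}

The only parameters not covered by Theorem \ref{main} are the finitely many exceptional values of $c$ at a root of unity. The lattice in part (1) is distributive, and part (2) involves only modules of rank at most two over $\C[z]$. In the remaining case the multiplicities are unbounded.

\begin{proposition}\label{wild}
Let $q$ be a root of unity and let $c$ be exceptional. For every $r\in\N$ the lattice of covariant FODC over $\podl$ contains an interval isomorphic to the lattice of subspaces of $\C^r$. The calculi in this interval can be taken finite dimensional as vector spaces.
\end{proposition}

\begin{proof}
Let $N$ be the order of $q^2$, so that $a^N=b^N$. We use the standard action of the divided powers $E^{(k)},F^{(k)}$ \cite{Lu} on comodules. They are generated by $E,F,E^{(N)},F^{(N)}$, and a subspace which is graded by weights and stable under them is a subcomodule.

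By \eqref{rel} the elements $e^N$, $f^N$ and $X=A^N-a^N$ are central in $\B$, and $f^Ne^N=X^2$. They generate the coordinate ring $\mathcal Z$ of a quadratic cone. Let $\mathfrak n\subset\mathcal Z$ be the ideal of its vertex. The functional $K$ acts trivially on $\mathcal Z$, and for $N>1$ it follows from \eqref{act} that $E$ and $F$ annihilate $\mathcal Z$. Hence $E^{(N)}$ satisfies the Leibniz rule on $\mathcal Z$. Comparing weights in $\B_{\le N}$ gives $E^{(N)}f^N=0$ and $E^{(N)}X=\lambda f^N$ for a scalar $\lambda$. The relation $f^Ne^N=X^2$ then gives $E^{(N)}e^N=2\lambda X$. The same argument applies to $F^{(N)}$. So $e^N,X,f^N$ span a subcomodule, and $J=\mathfrak n\B$ is a covariant ideal. Its codimension $\delta$ is finite, and the weights of $\B/J$ are less than $2N$.

The monomial basis shows that $\mathcal Z$ is a direct summand of the $\mathcal Z$-module $\B$. Thus $J^i/J^{i+1}$ contains $\mathfrak n^i/\mathfrak n^{i+1}$, and it is a quotient of $\mathfrak n^i/\mathfrak n^{i+1}\ot\B/J$. The weight spaces of $\mathfrak n^i/\mathfrak n^{i+1}$ are at most one-dimensional, and its largest weight is $2Ni$. Therefore the weight spaces of $J^i/J^{i+1}$ have dimension at most $\delta$, and its largest weight lies in $[2Ni,2Ni+2N)$. Put $\cN_d=\sum_{i=0}^dJ^i\ot J^{d-i}$. Then
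\begin{equation}\label{layers}
\cN_d/\cN_{d+1}=\bigoplus_{i=0}^dJ^i/J^{i+1}\ot J^{d-i}/J^{d-i+1}
\end{equation}
as covariant $\B/J$-bimodules. Each summand has a simple subquotient whose largest weight lies in $[2Nd,2Nd+4N)$.

There are at most $\delta^2$ simple covariant $\B/J$-bimodules with a given largest weight. Indeed, a finite direct sum of pairwise nonisomorphic ones is generated by a single vector $v$ of that weight. The subcomodule generated by $v$ is spanned by the $F^{(k)}v$. So all weight spaces of the direct sum have dimension at most $\delta^2$.

As all weights are even, some simple covariant bimodule $\Sigma$ occurs in $r'\ge(d+1)/(2N\delta^2)$ of the summands of \eqref{layers}. Hence $\Sigma^{\oplus r'}$ is a subquotient of $\cN_d/\cN_{d+1}$. Multiplication maps $\cN_d/\cN_{d+1}$ onto $J^d/J^{d+1}$, in which $\Sigma$ occurs at most $\delta$ times. The kernel is $(\Omega\cap\cN_d)/(\Omega\cap\cN_{d+1})$. For large $d$ it therefore has $\Sigma^{\oplus r}$ as a subquotient. By Schur's lemma the covariant subbimodules of $\Sigma^{\oplus r}$ correspond to the subspaces of $\C^r$. Finally, $\cN_{d+1}$ has finite codimension in $\B\ot\B$.
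\end{proof}

\end{document}
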